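\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\tdelta}{\tilde{\Delta}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{cor}[defi]{\indent Corollary}
\newtheorem{theo}[defi]{\indent Theorem}
\newtheorem{prop}[defi]{\indent Proposition}
\newenvironment{proof}{{\bf Proof.}}{\hfill $\Box$\medskip}

\title{A short proof of the classification and self-duality\\ of free and cofree Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

ABSTRACT. Foissy proved that a graded, connected Hopf algebra which is free and cofree carries a symmetric, non-degenerate Hopf pairing, and is determined by its Poincar\'e-Hilbert series. We deduce both theorems from one elementary step, which extends an isomorphism from degrees $<n$ to degree $n$. The proof works over any field, including the fields of characteristic $2$, which were excluded before.\\

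KEYWORDS. Free and cofree Hopf algebras; Hopf pairings; Poincar\'e-Hilbert series.\\

AMS CLASSIFICATION. 16T05, 16T30.

\tableofcontents

\section*{Introduction}

Many Hopf algebras met in combinatorics are free as algebras and cofree as coalgebras. Among them are:
\begin{enumerate}
\item The Malvenuto-Reutenauer Hopf algebra, based on permutations \cite{MR}.
\item The Loday-Ronco Hopf algebra, based on planar binary trees \cite{LR}.
\item The Hopf algebras of decorated planar rooted forests \cite{Ftrees}.
\end{enumerate}
Isomorphisms and self-dualities for such objects were first obtained from their combinatorics, or from additional operations such as a bidendriform structure \cite{Fbid}. In \cite{F}, Foissy showed that freeness and cofreeness are enough. Let $H$ be graded, connected, free and cofree, let $\g$ be its space of primitive elements, $H^+$ its augmentation ideal, and $E(H)=\g/(\g\cap H^{+2})$. Over a field of characteristic $\neq 2$, his two main results are the following:
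\begin{enumerate}
\item Every non-degenerate homogeneous pairing on $E(H)$ comes from a non-degenerate Hopf pairing on $H$, which can be taken symmetric if the given pairing is. In particular, $H$ is self-dual \cite[Theorem 5 and Corollary 6]{F}.
\item The formal series of $H$ determines $H$ up to isomorphism, and so does the graded space $E(H)$ \cite[Theorem 8]{F}.
\end{enumerate}
These results are quoted from \cite{F} in recent work \cite{AGGSZ,YZ}, and we know of no other proof. In \cite{F}, a map $H\longrightarrow H^*$ is defined on generators with iterated coproducts, then shown to be a Hopf algebra morphism, then shown to be injective. For the second result, the pairings are put in a normal form, which requires a division by $2$; another induction builds an isometric isomorphism, and a last argument compares dimensions.

We proceed in the opposite order, and the classification uses no pairing. In degree $n$, the product and the reduced coproduct are two linear maps
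$$T\xrightarrow{\ m\ }H_n\xrightarrow{\ \delta\ }T,\hspace{1cm} T=\bigoplus_{0<i<n}H_i\otimes H_{n-i}.$$
The degrees $<n$ determine $\Ker m$ by freeness, $\im\delta$ by cofreeness, and $\delta\circ m$ by the bialgebra axiom (lemma \ref{lower}). By linear algebra, these three data and $\dim H_n$ determine the diagram (proposition \ref{step}). This gives the classification (theorem \ref{iso}), and its application to $H$ and $H^*$ gives the pairings (theorem \ref{pairing}). No result of \cite{F} is used, and there is no condition on the characteristic.

The induction on the degree, the role of $E(H)$, and the decomposition of $H_n$ used below, with the choice of zero blocks in the pairing, are taken from \cite{F}. The first two points of lemma \ref{lower} are the classical exactness in degree $2$ of the bar complex of a tensor algebra, and its dual. Treating each new degree as a factorization of a map known from the lower degrees is a standard device for Reedy categories \cite{RV}. What we add is that, here, this factorization is fixed by a single dimension.

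The last section is not needed for the two theorems. It recovers the result of \cite{F} on isometries, and shows that $E(H)$ differs in general from $\g/[\g,\g]$, contrary to a later statement of \cite{F}.\\

{\bf Notations.}
\begin{enumerate}
\item $K$ is any field. Every Hopf algebra $H$ is graded and connected, with finite-dimensional components $H_n$, and $H^*$ is its graded dual. The formal series of $H$ is $\sum \dim(H_n)h^n$. Morphisms preserve the degree.
\item For $x\in H^+$, we write $\tdelta(x)=\Delta(x)-x\otimes 1-1\otimes x$, so that $\g=\Ker\tdelta$.
\item $H$ is {\it free} if it is a tensor algebra on a graded subspace, and {\it cofree} if it is isomorphic, as a graded coalgebra, to a tensor coalgebra with the deconcatenation. Graded duality exchanges these two properties.
\item When $n\geq 1$ is fixed, $T$ is the space above, $m:T\longrightarrow H_n$ is the product, and $\delta:H_n\longrightarrow T$ is the restriction of $\tdelta$. We put
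$$D=\im m=(H^{+2})_n,\hspace{.7cm} P=\Ker\delta=\g_n,\hspace{.7cm} E_n=E(H)_n=P/(P\cap D).$$
Primes denote the same objects for a second Hopf algebra $H'$.
\end{enumerate}

\section{Extending an isomorphism by one degree}

\subsection{What the lower degrees determine}

\begin{lemma}\label{lower}
Let $H$ be free and cofree, and let $n\geq 1$.
\begin{enumerate}
\item $\Ker m$ is spanned by the tensors $xy\otimes z-x\otimes yz$, where $x,y,z\in H^+$ are homogeneous, of total degree $n$.
\item $\im\delta=\{t\in T\mid (\tdelta\otimes \Id)(t)=(\Id\otimes\tdelta)(t)\}$.
\item For $x\in H_i$ and $y\in H_{n-i}$, with $0<i<n$, $\delta m(x\otimes y)$ is the component of $\Delta(x)\Delta(y)$ in $T$.
\end{enumerate}
\end{lemma}

\begin{proof} 1. Let $N\subseteq\Ker m$ be the span of these tensors, and let $V$ be a graded subspace which freely generates $H$. For homogeneous $v_1,\ldots,v_k\in V$ and $z\in H^+$ of total degree $n$, we have $v_1\ldots v_k\otimes z\equiv v_1\otimes v_2\ldots v_kz$ modulo $N$. So $T=N+(V\otimes H^+)_n$. The product is injective on $V\otimes H^+$, hence $\Ker m=N$.

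2. The transpose of $\delta$ is the map $m$ of the free algebra $H^*$. By point 1, $t\in\im\delta$ exactly when all the forms $\xi\eta\otimes\zeta-\xi\otimes\eta\zeta$, with $\xi,\eta,\zeta\in (H^*)^+$, vanish on $t$. The value of such a form on $t$ is $(\xi\otimes\eta\otimes\zeta)\big((\tdelta\otimes \Id-\Id\otimes\tdelta)(t)\big)$.

3. This is $\Delta(xy)=\Delta(x)\Delta(y)$. \end{proof}

\begin{defi}\textnormal{
An {\it $n$-isomorphism} from $H$ to $H'$ is a degree-preserving linear bijection $f:H_0\oplus\ldots\oplus H_n\longrightarrow H'_0\oplus\ldots\oplus H'_n$ such that $f(1)=1$, $\Delta'\circ f=(f\otimes f)\circ\Delta$, and $f(xy)=f(x)f(y)$ whenever $\deg x+\deg y\leq n$.
}\end{defi}

There is a unique $0$-isomorphism. A sequence of $n$-isomorphisms, each extending the previous one, defines an isomorphism of bialgebras, and therefore of Hopf algebras.

\subsection{The extension step}

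Let $H$ and $H'$ be free and cofree, and let $f$ be an $(n-1)$-isomorphism between them. We identify $H_i$ with $H'_i$ through $f$ for $i<n$, so that $T'=T$. The three descriptions of lemma \ref{lower} only involve coproducts of elements of degree $<n$ and products of total degree $<n$. Hence:
\begin{equation}\label{same}
\Ker m=\Ker m',\hspace{1cm}\im\delta=\im\delta',\hspace{1cm}\delta m=\delta'm'.
\end{equation}
We call a linear map $\phi:H_n\longrightarrow H'_n$ {\it compatible} if
$$\phi m=m'\hspace{.5cm}\mbox{and}\hspace{.5cm}\delta'\phi=\delta.$$
The extensions of $f$ to an $n$-isomorphism are exactly the compatible bijections. A compatible map sends $D$ to $D'$ and $P$ to $P'$, so it induces a map $E_n\longrightarrow E'_n$.

We choose a complement $S$ of $P\cap D$ in $P$, and a complement $W$ of $D+P$ in $H_n$. Then $S$ projects bijectively onto $E_n$, and
\begin{equation}\label{dec}
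H_n=D\oplus S\oplus W.
\end{equation}

\begin{prop}\label{step}
In this situation:
\begin{enumerate}
\item $\dim H_n-\dim E_n=\dim H'_n-\dim E'_n$.
\item Every linear map $u:E_n\longrightarrow E'_n$ is induced by a compatible map.
\item A compatible map which induces a bijection $E_n\longrightarrow E'_n$ is bijective.
\end{enumerate}
\end{prop}

\begin{proof} 1. Since $P\cap D=m(\Ker\delta m)$,
$$\dim H_n-\dim E_n=\dim\im\delta+\dim(P\cap D)=\dim\im\delta+\dim\Ker\delta m-\dim\Ker m.$$
By (\ref{same}), the last expression is the same for $H'$.

2. We define $\phi$ on each summand of (\ref{dec}).
\begin{itemize}
\item On $D$, we put $\phi(m(t))=m'(t)$. This is well defined because $\Ker m=\Ker m'$, and $\delta'\phi=\delta$ on $D$ because $\delta'm'=\delta m$.
\item On $S$, we take any linear lift $S\longrightarrow P'$ of $u$. Both $\delta'\phi$ and $\delta$ vanish on $S$.
\item For each $w$ in a basis of $W$, we choose $\phi(w)$ such that $\delta'(\phi(w))=\delta(w)$. This is possible because $\im\delta=\im\delta'$.
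\end{itemize}
Then $\phi$ is compatible and induces $u$.

3. Suppose that $\phi(x)=0$. Then $\delta(x)=\delta'\phi(x)=0$, so $x\in P$. The induced map is injective, so the class of $x$ in $E_n$ is zero: $x=m(t)$ for some $t\in T$. Now $m'(t)=\phi(x)=0$, so $t\in\Ker m'=\Ker m$ and $x=0$. Thus $\phi$ is injective, and $\dim H_n=\dim H'_n$ by point 1. \end{proof}

\section{Classification and self-duality}

\subsection{Classification by the formal series}

\begin{theo}\label{iso}
For free and cofree Hopf algebras $H$ and $H'$ over any field, there is an equivalence between:
\begin{enumerate}
\item $H\cong H'$ as graded Hopf algebras.
\item $E(H)\cong E(H')$ as graded spaces.
\item $\dim H_n=\dim H'_n$ for all $n$.
\end{enumerate}
Moreover, every isomorphism of graded spaces $E(H)\longrightarrow E(H')$ is induced by a Hopf algebra isomorphism.
\end{theo}

\begin{proof} Condition 1 implies the other two. Suppose that 2 or 3 holds, and that an $(n-1)$-isomorphism has been constructed. In both cases $\dim E_n=\dim E'_n$, using proposition \ref{step}-1 in the second case. Take any linear bijection $u:E_n\longrightarrow E'_n$. By proposition \ref{step}-2 and \ref{step}-3, it is induced by a compatible bijection, which gives an extension to an $n$-isomorphism. By induction, $H\cong H'$. As $u$ is arbitrary at each step, the last assertion follows. \end{proof}

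\begin{cor}
A free and cofree Hopf algebra is isomorphic to its graded dual.
\end{cor}

\begin{proof} The dual is also free and cofree, and its components have the same dimensions. \end{proof}

\subsection{Non-degenerate Hopf pairings}

A {\it Hopf pairing} on $H$ is a bilinear form for which $x\longmapsto\langle x,-\rangle$ is a morphism of graded Hopf algebras $H\longrightarrow H^*$. In other words, it is homogeneous, $\langle 1,1\rangle=1$, and
$$\langle xy,z\rangle=\langle x\otimes y,\Delta(z)\rangle,\hspace{1cm}\langle x,yz\rangle=\langle\Delta(x),y\otimes z\rangle.$$
The spaces $\g$ and $H^{+2}$ are then orthogonal on both sides, so the restriction of the form to $\g\times\g$ induces a pairing on $E(H)$.

\begin{theo}\label{pairing}
Let $H$ be a free and cofree Hopf algebra over any field. Every non-degenerate homogeneous pairing $b$ on $E(H)$ is induced by a non-degenerate Hopf pairing on $H$. If $b$ is symmetric, this Hopf pairing can be chosen symmetric.
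\end{theo}

\begin{proof} We take $H'=H^*$. In each degree, $m'$ and $\delta'$ are the transposes of $\delta$ and $m$, so $P'$ is the annihilator of $D$ and $D'$ is the annihilator of $P$. Restriction of linear forms to $P$ therefore maps $P'$ onto $(P/(P\cap D))^*$, with kernel $P'\cap D'$, and identifies $E'_n$ with $E_n^*$. So $b$ is an isomorphism $E(H)\longrightarrow E(H^*)$, and the first assertion is a case of theorem \ref{iso}.

Let $b$ be symmetric. We run the same induction, and suppose that the $(n-1)$-isomorphism already constructed is given by a symmetric form $\langle-,-\rangle$. If $\beta$ is a bilinear form on $H_n$, the map $x\longmapsto\beta(x,-)$ is compatible exactly when
\begin{equation}\label{form}
\beta(m(t),y)=\langle t,\delta(y)\rangle,\hspace{.7cm}\beta(y,m(t))=\langle\delta(y),t\rangle\hspace{.7cm}(t\in T,\ y\in H_n).
\end{equation}
Proposition \ref{step}-2 gives such a form $\beta$ inducing $b$. The two right-hand sides of (\ref{form}) are equal, so $\beta(x,y)=\beta(y,x)$ whenever $x\in D$. This also holds for $x,y\in S$, by the symmetry of $b$.

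In the decomposition (\ref{dec}), we now replace $\beta$ by zero on $S\times W$, $W\times S$ and $W\times W$. The new form is symmetric. It satisfies (\ref{form}), since no value with an argument in $D$ has changed, and it induces $b$, since no value on $S\times S$ has changed. By proposition \ref{step}-3 it is non-degenerate, so it gives an $n$-isomorphism. This completes the induction. \end{proof}

\section{Complements}

In this section, the characteristic of $K$ is not $2$.

\subsection{Isometries}

The following is \cite[Proposition 7]{F}; see also \cite{Fposets}. It was the route to the classification in \cite{F}, and it too follows from the extension step.

\begin{prop}
Let $H$ and $H'$ be free and cofree, and equipped with symmetric, non-degenerate Hopf pairings. If $E_n$ and $E'_n$ are isometric for all $n$, then some Hopf algebra isomorphism $H\longrightarrow H'$ is an isometry.
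\end{prop}

\begin{proof} Given an isometric $(n-1)$-isomorphism, let $\phi$ be a compatible bijection inducing an isometry $E_n\longrightarrow E'_n$. The symmetric form $c(x,y)=\langle x,y\rangle-\langle\phi(x),\phi(y)\rangle$ vanishes on $P\times P$. It also vanishes on $D\times H_n$, since
$$\langle\phi m(t),\phi(y)\rangle=\langle m'(t),\phi(y)\rangle=\langle t,\delta'\phi(y)\rangle=\langle t,\delta(y)\rangle=\langle m(t),y\rangle.$$
Let $\pi$ be the projection onto $W$ along $D+P$, and define $\psi:H_n\longrightarrow H'_n$ by
$$\langle\psi(x),\phi(y)\rangle=c\left(x-\tfrac12\pi(x),\pi(y)\right).$$
Then $\psi(D)=(0)$, and $\im\psi$ is orthogonal to $\phi(D+P)=D'+P'$. As $D'$ and $P'$ are the orthogonals of each other, $\im\psi\subseteq P'\cap D'$. So $\phi+\psi$ is compatible, and $\langle\psi(x),\psi(y)\rangle=0$. Finally,
$$\langle\psi(x),\phi(y)\rangle+\langle\phi(x),\psi(y)\rangle=c(x,y)-c(x-\pi(x),y-\pi(y))=c(x,y).$$
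Hence $\phi+\psi$ is an isometry, and it gives an isometric $n$-isomorphism. \end{proof}

\subsection{Decomposable primitive elements}

In characteristic zero, \cite[Corollary 13]{F} states that $\g\cap H^{+2}=[\g,\g]$. This equality fails, for instance for planar forests with four decorations of degree $1$.

\begin{prop}\label{counter}
If $H$ is free and cofree and $\dim E(H)\geq 4$, then $\g\cap H^{+2}\neq[\g,\g]$.
\end{prop}

\begin{proof} Let $\h$ be a graded complement of $\g\cap H^{+2}$ in $\g$, and let $x_1,\ldots,x_4\in\h$ be homogeneous and linearly independent. We write $a\wedge b=a\otimes b-b\otimes a$. By lemma \ref{lower}-2, there are homogeneous elements $z_{ij}=-z_{ji}$ with $\tdelta(z_{ij})=x_i\wedge x_j$. Consider
$$q=\sum_{\sigma\in\mathfrak{S}_4}\operatorname{sgn}(\sigma)\left[[x_{\sigma(1)},x_{\sigma(2)}],z_{\sigma(3)\sigma(4)}\right].$$
For a primitive element $p$, we have $\tdelta([p,z_{ij}])=[p,x_i]\wedge x_j+x_i\wedge[p,x_j]$. The Jacobi identity then gives $\tdelta(q)=0$, so $q\in\g$.

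Compose $\tdelta$ with the projection onto $(H^+/H^{+2})^{\otimes 2}$. This map sends $\g+H^{+2}$ to symmetric tensors, and the $z_{ij}$, $i<j$, to linearly independent antisymmetric tensors. So these six elements are linearly independent modulo $\h\oplus H^{+2}$, and some graded complement $V$ of $H^{+2}$ in $H^+$ contains both them and $\h$. The space $V$ generates $H$, and does so freely, since it has the same graded dimension as a free generating space. The word $x_1x_2z_{34}$ has coefficient $4$ in $q$, so $q$ is not in the subalgebra generated by $\h$. But if $\g\cap H^{+2}$ were $[\g,\g]$, then $\g=\h+[\g,\g]$, and $\h$ would generate $\g$ by induction on the degree. \end{proof}

{\bf Remarks.}
\begin{enumerate}
\item In characteristic zero, $\g$ is nevertheless a free Lie algebra: another proof is given in \cite{Fprim}. See also \cite{YZ} for the freeness of Hopf subalgebras.
\item The description of the possible formal series and the non-graded classification in \cite[Corollary 19 and Proposition 23]{F} are deduced there from the equality $\g\cap H^{+2}=[\g,\g]$, and we do not reprove them. Theorems \ref{iso} and \ref{pairing} do not depend on this equality.
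\end{enumerate}

\end{document}
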